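\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
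\newcommand{\es}{\epsilon_{\star}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Integrability exponents by elementary means]{Integrability exponents of Harish-Chandra characters by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a local field of characteristic $0$. Glazer, Gordon and Hendel studied the supremum of the $\epsilon$ for which a character of $G$, or the Fourier transform of a nilpotent orbital integral, is locally in $L^{1+\epsilon}$. They bounded it from below using Coxeter numbers, related it to a log-canonical threshold for Richardson orbits, and computed it for $\GL_n$ in terms of partitions.

We give short proofs of these results that use no resolution of singularities, no Shalika germs and no estimates for orbital integrals. The main step reduces an integral over a reductive Lie algebra to the convergence of $\int_{|x|\le1}|x|^{-\sigma}dx$ for $\sigma<1$. It treats all local fields of characteristic $0$ and all maximal tori alike. We also show by an example that the theorem on Richardson orbits has to be stated for the measure induced from the polarization.
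\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a local field of characteristic zero, $\ul G$ is a connected reductive $F$-group, $G=\ul G(F)$, and $\fg$ is the Lie algebra of $G$. Representations of $G$ are smooth, admissible and of finite length, and are Fr\'echet of moderate growth if $F$ is Archimedean. Harish-Chandra proved that the character of a representation $\pi$ is a locally integrable function $\theta_\pi$. For a distribution $\xi$ on $G$ or on $\fg$ given by a locally integrable function $f_\xi$, put
\[
\es(\xi;x):=\sup\{s\ge0: |f_\xi|^{1+s}\text{ is integrable near }x\},\qquad \es(\xi):=\inf_x\es(\xi;x).
\]
When $f_\xi=\theta_\pi$ we write $\es(\pi;x)$ and $\es(\pi)$.

These exponents were introduced by Glazer, Gordon and Hendel \cite{GGH23}. Their formulas are elementary expressions in roots and partitions. Their proofs, however, use resolution of singularities twice: Hironaka's theorem to compare different ground fields, and an explicit resolution of hyperplane arrangements to compute.

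\begin{question}
Can the results of \cite{GGH23} on $\es$ be obtained by direct estimates?
\end{question}

We show that they can. We treat the four main results of that paper, Theorems A--D, of which Theorem \ref{thmC} is the central one. We do not revisit its applications.

\subsection{Fourier transforms of orbital integrals}

Fix a non-trivial additive character of $F$ and a non-degenerate invariant symmetric form on $\fg$. They define a Fourier transform $\xi\mapsto\widehat\xi$ on tempered distributions. For a nilpotent $G$-orbit $\cO\subseteq\fg$, let $\xi_\cO$ be the invariant measure on $\cO$. Its normalization will not matter.

Let $P$ be an $F$-parabolic subgroup, with Lie algebra $\fp=\fl\oplus\fn$, and let $K$ be a compact subgroup with $G=KP$. One nilpotent $\ul G$-orbit meets $\ul\fn$ in a dense subset. Its set of $F$-points $\cO_{\rm st}$ is a \emph{stable Richardson orbit}, and $\fp$ is a \emph{polarization} of it. The polarization gives a $G$-invariant measure on $\cO_{\rm st}$:
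\begin{equation}\label{eq:xi}
\xi_\fp(\varphi):=\int_K\int_\fn\varphi(\Ad(k)Z)\,dZ\,dk .
\end{equation}
In $\gl_n(F)$ every nilpotent $G$-orbit $\cO$ is a stable Richardson orbit. By uniqueness of the invariant measure, $\xi_\cO$ is then a multiple of $\xi_\fp$ for every polarization $\fp$.

\subsection{Main results}

Let $r$ be the absolute rank of $\ul G$. The Weyl discriminants $D_\fg(X)$ and $D_G(g)$ are the coefficients of $t^r$ in $\det(t-\ad X)$ and $\det(t+1-\Ad g)$. For $X\in\fl$ put
\[
D_{\fg,\fl}(X):=D_\fg(X)/D_\fl(X)=\det(\ad X|_{\fg/\fl}).
\]
The log-canonical threshold $\lct_F(Q;0)$ of a polynomial $Q$ is the supremum of the $s$ for which $|Q|^{-s}$ is integrable near $0$.

\begin{theorem}\label{thmA}
For every $F$-parabolic subalgebra $\fp=\fl\oplus\fn$, the distribution $\widehat\xi_\fp$ is a locally integrable function, and
\[
\es(\widehat\xi_\fp)=\es(\widehat\xi_\fp;0)=2\lct_F(D_{\fg,\fl};0).
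\]
\end{theorem}

\begin{rem}\label{rem:reading}
In \cite{GGH23} this theorem is stated for the measure $\xi_{\cO_{\rm st}}$ defined by an invariant top form on the orbit, and the proof starts by identifying $\xi_{\cO_{\rm st}}$ with $\xi_\fp$ (Lemma 4.5 and Remark 4.11 there). The identification is correct for $\GL_n$, for $F=\C$, and whenever the Springer map of $P$ is birational; see Remark \ref{rem:stable}. In general the theorem must be read as above. Indeed, Appendix \ref{app} gives two polarizations of one orbit with different values of $\lct_F(D_{\fg,\fl};0)$.
\end{rem}

Let $\Sigma$ be the absolute root system of $\ul G$. Let $h$ be the largest of the Coxeter numbers $h_i=\#\Sigma_i/\rk\Sigma_i$ of its irreducible components $\Sigma_i$, with $2/h=\infty$ if $\Sigma$ is empty. As in \cite{GGH23}, $\mathcal S^*_{\rm HC}(\fg)^G$ denotes the following class of invariant distributions on $\fg$. For non-Archimedean $F$, it consists of those whose Fourier transform has support bounded modulo conjugation. For Archimedean $F$, it consists of the eigendistributions of the invariant constant coefficient differential operators.

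\begin{theorem}\label{thmB}~
\begin{enumerate}
\item Every $\xi\in\mathcal S^*_{\rm HC}(\fg)^G$ satisfies $\es(\xi)\ge2/h$.
\item Every representation $\pi$ of $G$ satisfies $\es(\pi)\ge2/h$.
\end{enumerate}
\end{theorem}

For a partition $\nu=(\nu_1\ge\dots\ge\nu_M>0)$ of $n$, let $\cO_\nu\subseteq\gl_n(F)$ be the nilpotent orbit of Jordan type $\nu$. Put $n_k:=\nu_1+\dots+\nu_k$, with $n_k=n$ for $k>M$.

\begin{theorem}\label{thmC}
Let $\fg=\gl_n(F)$, and let $\fp=\fl\oplus\fn$ be a polarization of $\cO_\nu$.
\begin{enumerate}
\item If $\cO_\nu=\{0\}$, then $\es(\widehat\xi_{\cO_\nu})=\infty$. In all other cases,
\begin{equation}\label{eq:main}
\es(\widehat\xi_{\cO_\nu})=2\lct_F(D_{\fg,\fl};0)=\epsilon_\nu:=
\min_{1\le k\le M}\frac{\bigl(\sum_{j=1}^kj\nu_j\bigr)-1}{\binom{n_k}2-\sum_{j=1}^k(j-1)\nu_j}.
\end{equation}
\item If $\cO_{\nu'}\subseteq\overline{\cO_\nu}$, then $\es(\widehat\xi_{\cO_{\nu'}})\ge\es(\widehat\xi_{\cO_\nu})$.
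\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmD}
Let $F$ be non-Archimedean, and let $\pi$ be an irreducible representation of $\GL_n(F)$. If $\cO_{\max}$ is the largest orbit in the local character expansion of $\pi$, then
$\es(\pi;e)=\es(\widehat\xi_{\cO_{\max}})$.
\end{theorem}

The proofs of Theorems \ref{thmA} and \ref{thmC} use only the structure theory of reductive groups and basic integration theory. Theorems \ref{thmB} and \ref{thmD} also need the classical facts on characters recalled in \S\ref{subsec:characters}, which are quoted in \cite{GGH23} as well.

\subsection{Main ideas of the proofs and earlier work}

\subsubsection{Sketch of the proofs of Theorems \ref{thmB} and \ref{thmC}}
In both theorems one integrates an invariant function whose restriction to a Cartan subalgebra is a product of powers of linear forms. Proposition \ref{prop:criterion} is a convergence criterion for such integrals. It rests on two observations.
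\begin{itemize}
\item After ordering the linear forms by size, the product is bounded by a single monomial in independent linear forms (Lemma \ref{lem:monomial}). This replaces the resolution of the arrangement.
\item For a non-split torus, the natural coordinates take values in an extension $E$ of $F$. Expanding them in a basis of $E/F$ gives $F$-valued coordinates, and the resulting maps to affine space have finite degree (Lemma \ref{lem:degree}). This replaces Hironaka's theorem.
\end{itemize}
For $\gl_n$ the criterion says that one explicit piecewise concave function is positive. Formula \eqref{eq:main} and its monotonicity are read off from that function.

\subsubsection{Sketch of the proofs of Theorems \ref{thmA} and \ref{thmD}}
The function $\widehat\xi_\fp$ is a sum of boundedly many inverse Jacobians, so its powers can be integrated by one change of variables. In the local character expansion, the term of $\cO_{\max}$ is isolated by a polynomial in a dilation, so no cancellation can occur.

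\subsubsection{Earlier work}
The four statements are due to \cite{GGH23}. Our proof of Theorem \ref{thmA} is a compressed form of theirs, with the step they quote from \cite{GHS} written out. The formula for $\widehat\xi_\fp$ is classical; see \cite{How74} and \cite[\S13]{Kot05}. The optimal filling of the Young diagram in \S\ref{subsec:gln} and the use of homogeneity in Theorem \ref{thmD} also come from \cite{GGH23}.

Reducing powers of the discriminant to products of linear forms, and descending to centralizers, are methods of Harish-Chandra \cite{HC70}. His reduction relies on his bound for normalized orbital integrals. Lemma \ref{lem:monomial} is a version of Weinberg's power counting \cite{Wei60}, proved with Hepp's sectors \cite{Hep66}. See \cite{Pan19} for the matroid setting, and \cite{Mus06} for thresholds of arrangements. Lemma \ref{lem:degree} adapts the familiar bound on the volume of a variety by the degrees of its coordinate projections. We do not know of an earlier use of it to treat non-split tori. For $\gl_n$, a different passage from matrices to characteristic polynomials is given in \cite{AAGKS26}.

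The closest later work is that of Tsai \cite{Tsa26}, who gives a short proof of Harish-Chandra's integrability theorem for non-Archimedean $F$. It yields a lower bound for $\es(\widehat\xi_\cO)$ for all nilpotent orbits, Richardson or not. The bound is a minimum over twisted Levi subgroups and pairs of their nilpotent orbits, and Tsai notes that the terms of \eqref{eq:main} occur in it. His argument uses local expansions at all semisimple points, Shalika germs, and a lemma on orbit closures. None of these is needed here, and our argument includes $F=\R$ and $F=\C$. The separation of homogeneous terms that we use for Theorem \ref{thmD} also appears in \cite[Lemma 2.1]{Tsa26}.

\subsection{Conventions}
\begin{itemize}
\item Algebraic groups and their Lie algebras are underlined, and their $F$-points are not. A \emph{weight} of a torus is the differential of an algebraic character.
\item $|\cdot|$ is the normalized absolute value of $F$, extended to $\overline F$. If $e_1,e_2,\dots$ is a basis of a finite extension $E/F$, then $|\sum x_ie_i|\asymp\max|x_i|$ for $x_i\in F$.
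\item $A\lesssim B$ means that $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The letter $c$ denotes a non-zero constant that may change from line to line.
\item Proper closed subvarieties have measure zero and are discarded without comment.
\end{itemize}

\section{Preliminaries}

\subsection{Change of variables}

Let $Y$ be a smooth, geometrically irreducible $F$-variety of dimension $d$, and let $E/F$ be finite. In local coordinates on $Y(F)$, a rational top form $\omega$ on $Y_E$ is $f\,dx_1\wedge\dots\wedge dx_d$, where $f$ takes values in $E$. It defines the measure $|\omega|:=|f|\,dx$ on $Y(F)$.

Let $q:Y\dashrightarrow Y'$ be a dominant rational $F$-map between two such varieties of equal dimension, and let $\omega$ be a top form on $Y'$. The map $q$ is finite and \'etale between suitable dense open subsets. Hence for measurable $\varphi\ge0$,
\begin{equation}\label{eq:cov}
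\int_{Y(F)}\varphi\,|q^*\omega|=\int_{Y'(F)}\Bigl(\sum_{y\in Y(F),\ q(y)=x}\varphi(y)\Bigr)|\omega|(x),
\end{equation}
and for almost every $x$ the sum has at most $\deg q$ terms.

\subsection{Parabolic subalgebras}

Let $\ul N^-$ be the unipotent radical of the parabolic subgroup opposite to $\ul P$. The exponential map identifies $\ul N^-$ with an affine space, whose standard top form $du$ is invariant. Write $Z\mapsto\overline Z$ for the projection $\fp\to\fl$, and put
\[
\Phi:\ul N^-\times\ul\fp\to\ul\fg,\quad\Phi(u,Z):=\Ad(u)Z,\qquad J_\fp(Z):=\det(\ad Z|_{\fg/\fp}).
\]
The next lemma is algebraic, and holds over any field of characteristic zero.

\begin{lem}\label{lem:jac}
Let $\omega$ be a non-zero translation invariant top form on $\ul\fg$. Then
\[
\Phi^*\omega=c\,J_\fp(Z)\,du\wedge dZ,\qquad J_\fp(Z)=J_\fp(\overline Z),\qquad J_\fp^2|_\fl=\pm D_{\fg,\fl}.
\]
\end{lem}

\begin{proof}
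By equivariance it suffices to compute $d\Phi$ at $(e,Z)$, where it is $(A,Z')\mapsto[A,Z]+Z'$. This map is the identity on $\fp$ and induces $-\ad Z$ on $\fg/\fp$, which gives the first formula. The second holds because $\fn$ acts by zero on the composition factors of the $\fp$-module $\fg/\fp$. The third holds because $\fg/\fl\simeq\fn\oplus\fg/\fp$ as $\fl$-modules, and the two summands are dual.
\end{proof}

Suppose that a function $\Psi$ on $G$ satisfies $\Psi(gp)=|\det(\Ad p|_\fn)|^{-1}\Psi(g)$ for $p\in P$. Then $\Psi$ is a density on $G/P$. Its total integral is invariant under left translation, and can be computed over $K$ or over the open cell. Thus, with a suitable normalization of $dk$,
\begin{equation}\label{eq:KN}
\int_K\Psi(k)\,dk=\int_{N^-}\Psi(u)\,du .
\end{equation}
This applies to $\Psi(g)=\int_{\mathfrak v}\varphi(\Ad(g)Z)\rho(Z)\,dZ$, where $\mathfrak v$ is $\fn$ or $\fp$ and $\rho$ is $\Ad(P)$-invariant. In particular, \eqref{eq:xi} is $G$-invariant.

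\subsection{Nilpotent orbits in $\gl_n$}\label{subsec:orbits}

We use the following facts from \cite[\S\S6.2, 7.1, 7.2]{CM93}. The orbit $\cO_\nu$ has a polarization $\fl_\nu\oplus\fn_\nu$ in which the block sizes of $\fl_\nu$ are the column lengths of the Young diagram of $\nu$. Its dimension is $2\dim\fn_\nu$. If $\cO_{\nu'}\subseteq\overline{\cO_\nu}$, then the partial sums of $\nu'$ and $\nu$ satisfy $n'_k\le n_k$ for all $k$.

\subsection{Characters}\label{subsec:characters}

\begin{thm}[{\cite{HC65a,HC65b}, \cite[Theorems 4.4 and 16.3]{HC99}}]\label{thm:HC}
Every $\xi\in\mathcal S^*_{\rm HC}(\fg)^G$ is given by a locally integrable function $f_\xi$, and $|D_\fg|^{1/2}f_\xi$ is locally bounded on $\fg$. For every representation $\pi$, the function $|D_G|^{1/2}\theta_\pi$ is locally bounded on $G$.
\end{thm}

\begin{thm}[\cite{How74,MW87,Var14}]\label{thm:LCE}
Let $F$ be non-Archimedean, and let $\pi$ be an irreducible representation of $\GL_n(F)$. There are constants $c_\cO$ such that $\theta_\pi\circ\exp=\sum_\cO c_\cO\widehat\xi_\cO$ near $0$. Among the nilpotent orbits with $c_\cO\ne0$ there is one, $\cO_{\max}$, whose closure contains all the others.
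\end{thm}

\section{Some integrals associated to root systems}

\subsection{Two elementary estimates}

Let $V$ be an $r$-dimensional vector space over a finite extension $E$ of $F$. Let $\cA\subseteq V^*\smallsetminus\{0\}$ be finite, and let $a_\alpha\in\R$ for $\alpha\in\cA$. For a subspace $U\subseteq V^*$ put
\[
a(U):=\sum_{\alpha\in\cA\cap U}a_\alpha,
\]
and consider the condition
\begin{equation}\label{eq:cond}
\dim U+a(U)>0\quad\text{for every subspace }0\ne U\subseteq V^*.
\end{equation}
Replacing $U$ by the span of $\cA\cap U$ shows that only subspaces spanned by elements of $\cA$ need to be tested.

\begin{lem}\label{lem:monomial}
Let $p:=\prod_{\alpha\in\cA}|\alpha|^{a_\alpha}$.
\begin{enumerate}
\item Assume \eqref{eq:cond}. Then there are $0<\sigma<1$ and finitely many bases $\beta=(\beta_1,\dots,\beta_r)$ of $V^*$ such that $p\lesssim\sum_\beta|\beta_1\cdots\beta_r|^{-\sigma}$ on each bounded subset of $V$, outside finitely many hyperplanes.
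\item If $E=F$ and $p$ is integrable near $0$, then \eqref{eq:cond} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By adding forms with exponent $0$ we may assume that $\cA$ spans $V^*$. Since $a(U)$ takes finitely many values, there is $0<\sigma<1$ with $a(U)\ge-\sigma\dim U$ for all $U$. Both sides of the desired inequality are homogeneous, so it is enough to consider points $x$ with $0<|\alpha(x)|\le1$ for all $\alpha\in\cA$.

Put $U_0:=0$. For $j=1,\dots,r$, choose $\beta_j\in\cA\smallsetminus U_{j-1}$ with $t_j:=|\beta_j(x)|$ minimal, and put $U_j:=U_{j-1}+E\beta_j$. Then $t_1\le\dots\le t_r\le t_{r+1}:=1$. Let $\alpha\in\cA$ lie in $U_j\smallsetminus U_{j-1}$. Minimality gives $|\alpha(x)|\ge t_j$. Also $|\alpha(x)|\lesssim t_j$, because $\alpha$ is a combination of $\beta_1,\dots,\beta_j$ with coefficients in a finite set independent of $x$. Therefore
\[
p(x)\asymp\prod_{j=1}^rt_j^{a(U_j)-a(U_{j-1})}
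=\prod_{j=1}^r\Bigl(\frac{t_j}{t_{j+1}}\Bigr)^{a(U_j)}
\le\prod_{j=1}^r\Bigl(\frac{t_j}{t_{j+1}}\Bigr)^{-\sigma j}
=(t_1\cdots t_r)^{-\sigma}.
\]
Now sum over the bases contained in $\cA$.

(2) Given $U\ne0$, choose a point of $U^\perp\subseteq V$, close to $0$, at which no form in $\cA\smallsetminus U$ vanishes. Near that point $p\asymp p_U:=\prod_{\alpha\in\cA\cap U}|\alpha|^{a_\alpha}$. So $p_U$, viewed as a function on $V/U^\perp$, has a finite positive integral over a small ball $B$ around $0$. The quantity $\int_{tB}p_U=|t|^{\dim U+a(U)}\int_Bp_U$ must tend to $0$ with $t$. Hence the exponent is positive.
\end{proof}

\begin{lem}\label{lem:degree}
Let $Y$ be a smooth, geometrically irreducible $F$-variety of dimension $d$, and let $E/F$ be finite. Let $z_1,\dots,z_d$ be non-zero rational functions on $Y_E$ which are bounded on a measurable set $S\subseteq Y(F)$. Then for $0<\sigma<1$,
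\[
\int_S|z_1\cdots z_d|^{-\sigma}\,|dz_1\wedge\dots\wedge dz_d|<\infty .
\]
\end{lem}

\begin{proof}
Suppose first that $E=F$. If the form is not zero, then $z=(z_1,\dots,z_d)$ is a dominant map to $\mathbb A^d$. By \eqref{eq:cov}, the integral is at most $\deg z\cdot\bigl(\int_{|x|\le R}|x|^{-\sigma}dx\bigr)^d$ for some $R$. This is finite.

In general, write $z_j=\sum_iz_{j,i}e_i$, where $(e_i)$ is a basis of $E/F$ and $z_{j,i}\in F(Y)$. On $Y(F)$ the $z_{j,i}$ take values in $F$, so $|z_{j,i}|\lesssim|z_j|$. Hence $z_{j,i}$ is bounded on $S$, and $|z_j|^{-\sigma}\lesssim|z_{j,i}|^{-\sigma}$. Expanding the wedge product and omitting the terms that vanish identically, we bound the integrand by a constant times
\[
\sum_{i_1,\dots,i_d}|z_{1,i_1}\cdots z_{d,i_d}|^{-\sigma}\,|dz_{1,i_1}\wedge\dots\wedge dz_{d,i_d}| .
\]
The first case applies to each term.
\end{proof}

\subsection{Integrability of invariant functions}

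Let $\ul H$ be a connected reductive $F$-group with Lie algebra $\fh$. Let $w=\prod_i|Q_i|^{s_i}$, where $s_i\in\R$ and the $Q_i$ are finitely many non-zero invariant polynomials on $\fh$. Assume that on a Cartan subalgebra $\ul\ft$ over $\overline F$, each $Q_i$ is a constant times a product of weights. Then $w=c\prod_{\alpha\in\cA}|\alpha|^{a_\alpha}$ on $\ul\ft$, for a finite set $\cA$ of non-zero weights. Let $\Sigma_\fh^+$ be a set of positive roots, and consider the condition
\begin{equation}\label{eq:star}
\kappa(U):=\dim U+\#(\Sigma_\fh^+\cap U)+a(U)>0
\quad\text{for all }U\ne0\text{ spanned by elements of }\cA\cup\Sigma^+_\fh .
\end{equation}
This is condition \eqref{eq:cond} for the function $w|\Delta|$, where $\Delta:=\prod_{\alpha\in\Sigma_\fh^+}\alpha$. Maximal tori are conjugate over $\overline F$, so it can be tested on any of them, over any splitting field.

\begin{prop}\label{prop:criterion}~
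\begin{enumerate}
\item If \eqref{eq:star} holds, then $w$ is locally integrable on $\fh$.
\item Suppose that $w$ is integrable near $0$. Then for every $F$-parabolic $\fq\subseteq\fh$ with Levi factor $\fm$, the function $w|J_\fq|$ is integrable near $0$ in $\fm$. If $\ul H$ is split, then \eqref{eq:star} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Omega\subseteq\fh$ be compact, and let $\omega$ be a non-zero translation invariant top form on $\ul\fh$. For a maximal $F$-torus $\ul T$, put
\[
Y:=(\ul H/\ul T)\times\ul\ft,\qquad q:Y\to\ul\fh,\quad q(g,X):=\Ad(g)X .
\]
There are finitely many $H$-conjugacy classes of maximal $F$-tori \cite[\S6.4]{PR94}, and the corresponding sets $q(Y(F))$ cover the regular semisimple elements. By \eqref{eq:cov}, it is enough to show for each $\ul T$ that the measure $w(X)|q^*\omega|$ is finite on $q^{-1}(\Omega)\subseteq Y(F)$.

Let $E/F$ be a finite extension that splits $\ul T$. Over $E$, choose a Borel subgroup $\ul B\supseteq\ul T$, with opposite unipotent radical $\ul N^-$. The flag variety $(\ul H/\ul B)(E)$ is compact and homogeneous under $\ul H(E)$, and it contains $\ul N^-(E)$ as an open subset. So it is covered by finitely many translates $\gamma C$, where $\gamma\in\ul H(E)$ and $C\subseteq\ul N^-(E)$ is a compact neighborhood of $e$. We may therefore fix $\gamma$ and integrate only over
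\[
S:=\{(g,X)\in q^{-1}(\Omega): g\ul B\in\gamma C\}.
\]
Define a rational map $(u,Z):Y_E\dashrightarrow\ul N^-\times\ul\fb$ by
\[
g\ul B=\gamma u\ul B,\qquad Z:=\Ad(\gamma u)^{-1}q(g,X).
\]
Since $(\gamma u)^{-1}g\in\ul B$, we do have $Z\in\ul\fb$, and $\overline Z=X$. On $S$ the element $u$ lies in $C$ and $q(g,X)$ lies in $\Omega$. Hence $u$, $Z$ and $X$ are bounded on $S$. Moreover $q=\Ad(\gamma)\circ\Phi\circ(u,Z)$, so Lemma \ref{lem:jac}, applied to $\ul B$ over $E$, gives
\[
q^*\omega=c\,\Delta(X)\,du\wedge dZ .
\]
By Lemma \ref{lem:monomial}(1), applied to $w|\Delta|$ on $\ul\ft(E)$, we obtain on $S$
\[
w(X)\,|q^*\omega|\lesssim\sum_\beta|\beta_1(\overline Z)\cdots\beta_r(\overline Z)|^{-\sigma}\,|du\wedge dZ| .
\]
For each $\beta$, complete the functions $\beta_j(\overline Z)$ to linear coordinates $z_1,\dots,z_d$ on the affine space $\ul N^-\times\ul\fb$. All of them are bounded on $S$. So the term indexed by $\beta$ is $\lesssim|z_1\cdots z_d|^{-\sigma}|dz_1\wedge\dots\wedge dz_d|$, and its integral over $S$ is finite by Lemma \ref{lem:degree}.

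(2) Let $\Phi$ be the map attached to $\fq$. By \eqref{eq:cov}, the measure $(w\circ\Phi)|\Phi^*\omega|$ is finite near $(e,0)$. The orbit closure of $Z\in\fq$ contains $\overline Z$, so $Q_i(\Phi(u,Z))=Q_i(\overline Z)$. By Lemma \ref{lem:jac}, the measure is therefore $c\,w(\overline Z)|J_\fq(\overline Z)|\,du\,dZ$, and Fubini's theorem gives the first claim. If $\ul H$ is split, take $\fq$ to be a Borel subalgebra. Then $\fm$ is a split Cartan subalgebra and $J_\fq=\pm\Delta$, so Lemma \ref{lem:monomial}(2) gives \eqref{eq:star}.
\end{proof}

\subsection{Relative Weyl discriminants in $\gl_n$}\label{subsec:gln}

\begin{prop}\label{prop:gln}
Let $\fg=\gl_n(F)$, let $\nu\ne(1^n)$, and let $s>0$. Then $|D_{\fg,\fl_\nu}|^{-s/2}$ is integrable near $0$ if and only if $s<\epsilon_\nu$. If moreover $\nu'\ne(1^n)$ and $n_k'\le n_k$ for all $k$, then $\epsilon_{\nu'}\ge\epsilon_\nu$.
\end{prop}

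\begin{proof}
Index the standard basis of $F^n$ by the boxes of the Young diagram of $\nu$, so that the blocks of $\fl_\nu$ are the columns. Apply Proposition \ref{prop:criterion} to $\fh=\fl_\nu$ and $w=|D_{\fg,\fl_\nu}|^{-s/2}$. Integrability near $0$ is equivalent to \eqref{eq:star}. Here a pair of roots $\pm(e_i-e_j)$ lying in $U$ contributes $1$ to $\kappa(U)$ if $i$ and $j$ are in the same column, and $-s$ otherwise.

A subspace spanned by roots is a direct sum of spaces $U_I:=\Span\{e_i-e_j:i,j\in I\}$ for disjoint sets $I$, and each root in it lies in one summand. So $\kappa$ is additive, and only the $U_I$ need to be tested. If $I$ has $m\ge2$ boxes and $b(I)$ pairs of them share a column, then
\[
\kappa(U_I)=m-1+(1+s)\,b(I)-s\tbinom m2 .
\]

We minimize $b(I)$ for fixed $m$. Pushing the boxes of $I$ to the tops of their columns does not change $b(I)$, and afterwards $b(I)=\sum_{i\in I}(\operatorname{row}(i)-1)$. This sum is smallest when $I$ consists of the first $m$ boxes, read row by row. That set is already pushed to the top, and it has $\max(m-n_j,0)$ boxes below row $j$. Thus the minimum is
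\[
\psi_\nu(m):=\sum_{j\ge1}\max(m-n_j,0),
\]
and \eqref{eq:star} becomes
\begin{equation}\label{eq:kappa}
\kappa_\nu(m):=m-1+(1+s)\psi_\nu(m)-s\,\frac{m(m-1)}2>0\qquad\text{for }m=2,\dots,n .
\end{equation}

As a function of a real variable, $\kappa_\nu$ is concave on each of $[1,n_1],[n_1,n_2],\dots,[n_{M-1},n_M]$, because $\psi_\nu$ is affine there. Also $\kappa_\nu(1)=0$ and $n_1\ge2$. So \eqref{eq:kappa} holds if and only if $\kappa_\nu(n_k)>0$ for $1\le k\le M$. Since $\psi_\nu(n_k)=\sum_{j\le k}(j-1)\nu_j$, we have
\[
\kappa_\nu(n_k)=\Bigl(\sum_{j\le k}j\nu_j\Bigr)-1-s\Bigl(\binom{n_k}2-\sum_{j\le k}(j-1)\nu_j\Bigr).
\]
The last bracket counts the pairs of boxes in the first $k$ rows that lie in different columns, so it is positive. Hence \eqref{eq:kappa} is equivalent to $s<\epsilon_\nu$.

Finally, $n'_k\le n_k$ for all $k$ implies $\psi_{\nu'}\ge\psi_\nu$. So \eqref{eq:kappa} for $\nu$ implies \eqref{eq:kappa} for $\nu'$.
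\end{proof}

\section{Fourier transforms of Richardson orbital integrals}

\begin{proof}[Proof of Theorem \ref{thmA}]
The orthogonal complement of $\fn$ is $\fp$. So the Fourier transform takes a Haar measure on $\fn$ to a Haar measure on $\fp$. Averaging over $K$ and using \eqref{eq:KN}, we get
\[
\widehat\xi_\fp(\varphi)=c\int_K\int_\fp\varphi(\Ad(k)Z)\,dZ\,dk=c\int_{N^-}\int_\fp\varphi(\Phi(u,Z))\,dZ\,du .
\]
The first expression shows that $\widehat\xi_\fp$ is a locally finite measure. By \eqref{eq:cov} and Lemma \ref{lem:jac}, the second shows that it has the density
\begin{equation}\label{eq:density}
f_\fp(X)=c\sum_{\Phi(u,Z)=X}|J_\fp(Z)|^{-1}.
\end{equation}
The sum has at most $\deg\Phi$ terms, all positive. Hence $f_\fp^{1+s}\asymp\sum|J_\fp(Z)|^{-1-s}$ for each $s\ge0$.

Let $\Omega$ be a bounded, $\Ad(K)$-invariant open neighborhood of $0$. Apply \eqref{eq:cov} again, and then \eqref{eq:KN} with $\rho=|J_\fp|^{-s}$. This gives
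\[
\int_\Omega f_\fp^{1+s}\,dX\asymp\int_{N^-}\int_\fp1_\Omega(\Ad(u)Z)\,|J_\fp(Z)|^{-s}\,dZ\,du
=c\int_{\Omega\cap\fp}|D_{\fg,\fl}(\overline Z)|^{-s/2}\,dZ .
\]
Since $D_{\fg,\fl}$ is homogeneous, the last integral is finite exactly when $|D_{\fg,\fl}|^{-s/2}$ is integrable near $0$ in $\fl$, whatever $\Omega$ is. As $\Omega$ can be taken arbitrarily small or arbitrarily large, both equalities follow.
\end{proof}

\begin{rem}\label{rem:stable}
The measure $du\,dZ$ on $N^-\times\fn$ comes from the invariant top form on $\ul G\times_{\ul P}\ul\fn$. This variety has a dense $\ul G$-orbit. So that form is proportional to the pullback, under the Springer map $(g,Z)\mapsto\Ad(g)Z$, of an invariant top form on the Richardson orbit. By \eqref{eq:cov}, the density of $\xi_\fp$ with respect to $\xi_{\cO_{\rm st}}$ is proportional to
\[
X\mapsto\#\{gP\in G/P: X\in\Ad(g)\fn\}.
\]
This count is constant if the Springer map is birational, or if $\cO_{\rm st}$ is a single $G$-orbit. Whenever it is constant, Theorem \ref{thmA} holds with $\xi_{\cO_{\rm st}}$ in place of $\xi_\fp$.
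\end{rem}

\section{Integrability of $\widehat\xi_\cO$ and of characters}

\subsection{The formula for $\es(\widehat\xi_\cO)$}

\begin{proof}[Proof of Theorem \ref{thmC}]
For the zero orbit, $\widehat\xi_\cO$ is constant. For any other orbit, Theorem \ref{thmA} gives $\es(\widehat\xi_{\cO_\nu})=2\lct_F(D_{\fg,\fl};0)$ for every polarization. Taking $\fl=\fl_\nu$, Proposition \ref{prop:gln} shows that this number is $\epsilon_\nu$. Item (2) is trivial if $\cO_{\nu'}=\{0\}$. Otherwise it follows from the last claim of that proposition and \S\ref{subsec:orbits}.
\end{proof}

\subsection{The general lower bound}

The next lemma rests on a classical identity for root systems \cite[Ch.~V, \S6.2]{Bou68}, whose proof we include.

\begin{lem}\label{lem:coxeter}
Every non-empty set $S\subseteq\Sigma^+$ satisfies $\#S\le\frac h2\dim\Span S$.
\end{lem}

\begin{proof}
Work in the Euclidean space spanned by $\Sigma$. Let $\Pi_\alpha$ and $\Pi_S$ be the orthogonal projections onto $\R\alpha$ and $\Span S$. The symmetric operator $A:=\sum_{\alpha\in\Sigma^+}\Pi_\alpha$ preserves the span of each $\Sigma_i$ and commutes with the Weyl group, which acts irreducibly there. So $A$ is a scalar on that span, and taking traces shows that the scalar is $h_i/2$. Each $\tr(\Pi_\alpha\Pi_S)$ is non-negative, and equals $1$ for $\alpha\in S$. Hence $\#S\le\tr(A\Pi_S)\le\frac h2\tr\Pi_S$.
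\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $0<s<2/h$. Let $\ul H\subseteq\ul G$ be a connected reductive $F$-subgroup of maximal rank, so that its roots form a subset of $\Sigma$. For $w=|D_\fh|^{-(1+s)/2}$ we have $\kappa(U)=\dim U-s\,\#(\Sigma_\fh^+\cap U)$. This is positive by Lemma \ref{lem:coxeter}. So Proposition \ref{prop:criterion}(1) gives
\begin{equation}\label{eq:disc}
|D_\fh|^{-(1+s)/2}\in L^1_{\rm loc}(\fh).
\end{equation}
Item (1) follows from the case $\ul H=\ul G$ and Theorem \ref{thm:HC}.

For Item (2), by Theorem \ref{thm:HC}, we must show that $|D_G|^{-(1+s)/2}$ is locally integrable. The set of points near which it is integrable is open and invariant under conjugation. By the Jacobson--Morozov theorem, the closure of each conjugacy class of $G$ contains a semisimple element. So it suffices to work near a semisimple element $\gamma$.

Let $\ul H$ be the connected centralizer of $\gamma$, which is reductive of maximal rank. The operator $\Ad\gamma-1$ is zero on $\fh$ and invertible on $\fg/\fh$. It follows that the map $G\times\fh\ni(g,X)\mapsto g\gamma\exp(X)g^{-1}$ is a submersion at $(e,0)$. It also follows that for small regular semisimple $X\in\fh$,
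\[
|D_G(g\gamma\exp(X)g^{-1})|\asymp\prod_\lambda|e^\lambda-1|\asymp\prod_\lambda|\lambda|=|D_\fh(X)|,
\]
where $\lambda$ runs over the non-zero eigenvalues of $\ad X$ on $\fh$. A submersion is locally a projection, so \eqref{eq:disc} gives integrability near $\gamma$.
\end{proof}

\subsection{The formula for $\es(\pi;e)$}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $f:=\sum_\cO c_\cO\widehat\xi_\cO$ be as in Theorem \ref{thm:LCE}, where we keep only the orbits with $c_\cO\ne0$. Since $\exp$ is an analytic isomorphism near $0$, we have $\es(\pi;e)=\es(f;0)$. Theorem \ref{thmC}(2) gives $\es(f;0)\ge\es(\widehat\xi_{\cO_{\max}})$.

For the converse, let $\varpi$ be a uniformizer, and put $R\varphi(X):=\varphi(\varpi X)$. The polynomial $J_\fp$ is homogeneous of degree $\dim\fn$. So by \eqref{eq:density}, $\widehat\xi_\cO$ is an eigenvector of $R$ with eigenvalue $\lambda_\cO=|\varpi|^{-\dim\cO/2}$. Every other orbit in the sum has smaller dimension than $\cO_{\max}$. Hence
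\[
\prod_{\cO\ne\cO_{\max}}(R-\lambda_\cO)\,f=c\,\widehat\xi_{\cO_{\max}},\qquad c\ne0 .
\]
For each $s\ge0$, the functions that are in $L^{1+s}$ near $0$ form an $R$-stable vector space. Therefore $\es(f;0)\le\es(\widehat\xi_{\cO_{\max}};0)$. By Theorem \ref{thmA}, the right-hand side equals $\es(\widehat\xi_{\cO_{\max}})$.
\end{proof}

\appendix

\section{Dependence on the polarization in $\so(5,9)$}\label{app}

This appendix justifies Remark \ref{rem:reading} and is not used elsewhere. Let $F=\R$ and $\fg=\so(5,9)$, with positive roots $e_i\pm e_j$ for $1\le i<j\le7$. The stabilizers of isotropic subspaces of dimensions $5$ and $4$ have Levi factors
\[
\fl_1=\gl_5\oplus\so(4),\qquad\fl_2=\gl_4\oplus\so(1,5).
\]
By the induction rule \cite[\S7.3]{CM93}, their Richardson orbits correspond to the orthogonal collapses of $(3^4,2)$ and $(3^4,1^2)$. Both collapses equal $(3^4,1^2)$. We claim that
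\[
2\lct_\R(D_{\fg,\fl_2};0)\le\tfrac7{11}<\tfrac23\le2\lct_\R(D_{\fg,\fl_1};0).
\]
Thus no distribution depending only on the orbit can satisfy Theorem \ref{thmA} for both polarizations.

We use polar coordinates on $\so(4)=\so(3)\oplus\so(3)$. They turn the integral of an invariant function into an integral over the Cartan subalgebra $\so(2)^2$, with density $c\,|e_6^2-e_7^2|^2$.

\smallskip
\emph{The bound for $\fl_2$.} Suppose that $w=|D_{\fg,\fl_2}|^{-s/2}$ is integrable near $0$. Apply Proposition \ref{prop:criterion}(2) to a minimal parabolic of $\fl_2$, whose Levi factor is $\R^5\oplus\so(4)$. After passing to polar coordinates, we find that
\[
w\cdot\prod_{i<j\le4}|e_i-e_j|\cdot|e_5^2-e_6^2|\,|e_5^2-e_7^2|\,|e_6^2-e_7^2|^2
\]
is integrable near $0$ in $\R^5\oplus\so(2)^2$. Consider a point close to $0$ where only $e_7$ is non-zero. Exactly $30$ positive roots vanish there, and $8$ of them are roots of $\fl_2$. Near this point the function is comparable to a homogeneous function of degree $8-22s$ in six real variables. Hence $6+8-22s>0$, that is, $s<7/11$.

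\smallskip
\emph{The bound for $\fl_1$.} By polar coordinates, it suffices to verify \eqref{eq:star} for $\fh=\gl_5\oplus\so(2)^2$ and $w=|D_{\fg,\fl_1}|^{-s/2}|e_6^2-e_7^2|^2$ when $0<s<2/3$. A positive root in $U$ contributes $1$ to $\kappa(U)$ if it is a root of $\gl_5$, contributes $2$ if it is $e_6\pm e_7$, and contributes $-s$ otherwise. Since $\kappa(U)$ is affine in $s$ and positive at $s=0$, it is enough to show that $\kappa(U)\ge0$ at $s=2/3$. By additivity, as in \S\ref{subsec:gln}, there are two kinds of subspaces to test.
\begin{itemize}
\item $U=\Span\{e_i:i\in I\}$, where $I$ has $a\le5$ elements in $\{1,\dots,5\}$ and $b\le2$ elements in $\{6,7\}$. Then $3\kappa(U)=\binom a2+(3-4b)a+6b^2-3b$, which is non-negative in this range.
\item $U=\Span\{\eta_ie_i-\eta_je_j:i,j\in I\}$, where $\eta_i=\pm1$ and $\#I=m$. Divide $I$ into three classes: the indices $i\le5$ with $\eta_i=1$, those with $\eta_i=-1$, and the indices $i\ge6$. A pair within one class contributes at least $1$, and any other pair contributes $-2/3$. For $m=2,\dots,7$, the number of pairs within classes is at least $\psi=0,0,1,2,3,5$, respectively. So $3\kappa(U)\ge3(m-1)+5\psi-m(m-1)$, and this takes the values $1,0,2,2,0,1$.
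\end{itemize}
This proves the claim.

\end{document}
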